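\documentclass{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{enumerate}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\numberwithin{equation}{section}

\newcommand{\dbarb}{\overline{\partial}_b}
\newcommand{\zbar}{\overline{z}}
\newcommand{\Zbar}{\overline{Z}}
\newcommand{\eps}{\varepsilon}
\newcommand{\NL}{\dot{NL}^{1,Q}}

\begin{document}

\title[The subelliptic Bourgain-Brezis inequality]{A short proof of the subelliptic Bourgain-Brezis inequality}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short, elementary proof of the approximation lemma of Bourgain-Brezis and Wang-Yung for the critical Sobolev space $\NL$ on a stratified group. The bounded approximant is given by a single infimum over horizontal curves, and no Littlewood-Paley theory is used. We then recover the Gagliardo-Nirenberg inequality of Wang-Yung for $\dbarb$ on the Heisenberg group.
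\end{abstract}

\maketitle

\section{Introduction} \label{sect:intro}

This paper is about a substitute for the false embedding of a critical Sobolev space into $L^{\infty}$: a function in such a space can be approximated by a bounded one, provided that one direction of differentiation is given up. This was discovered by Bourgain-Brezis \cite{BB2} on $\mathbb{R}^n$, and extended to stratified groups by Wang-Yung \cite{WY}. Our purpose is to show that it follows quickly from the Poincar\'e inequality and the Vitali covering lemma.

We first recall the Euclidean results. Let $n \geq 2$, and let $d^*$ be the formal adjoint of the exterior derivative on $\mathbb{R}^n$.

\begin{thm}[Bourgain-Brezis \cite{BB1}, \cite{BB2}] \label{thm:BB}
Let $q \neq n-1$. If a $q$-form $f$ equals $d^*\alpha$ for some $\alpha \in \dot{W}^{1,n}$, then $f = d^*Y$ for some $Y$ with $\|Y\|_{L^{\infty}} + \|\nabla Y\|_{L^n} \leq C \|f\|_{L^n}$.
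\end{thm}

The case $q=0$ is the equation $\mathrm{div}\, Y = f$. The theorem was obtained by iterating the following lemma.

\begin{lemma}[Bourgain-Brezis \cite{BB2}] \label{lem:BB}
For each $\delta > 0$ there is a constant $C_{\delta}$ such that every $f \in \dot{W}^{1,n}$ admits a function $F$ with
$$\sum_{i=2}^n \|\partial_i (f - F)\|_{L^n} \leq \delta \|\nabla f\|_{L^n}, \qquad \|F\|_{L^{\infty}} + \|\nabla F\|_{L^n} \leq C_{\delta} \|\nabla f\|_{L^n}.$$
\end{lemma}

If the bound on $\nabla Y$ is dropped, Theorem~\ref{thm:BB} has a short proof, due to van Schaftingen \cite{vS} and carried over to groups by Chanillo-van Schaftingen \cite{CvS}. The full statement has been harder to reach. Lemma~\ref{lem:BB} and its extensions in \cite{WY}, \cite{BMR} and \cite{BRWY} are all proved by an intricate nonlinear modification of the Littlewood-Paley series of $f$. The authors of \cite{BRWY} remark that they know no simple proof of Theorem~\ref{thm:BB}, even for the divergence.

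More recently, Ars\'enio \cite{A1}, \cite{A2} has developed a dual approach to Hodge systems on $\mathbb{R}^n$; see also Dai et al.\ \cite{D+}. The last two papers draw on Stolyarov's multiscale proof \cite{St} of Maz'ya's $\Phi$-inequalities. These works extend Theorem~\ref{thm:BB} to many fractional spaces, which we do not consider. Their subject is the Euclidean Hodge system, rather than the approximation lemma or its subelliptic form.

We now turn to groups. Let $G$ be a connected, simply connected Lie group with a stratified Lie algebra $\mathfrak{g} = V_1 \oplus \dots \oplus V_m$; thus $[V_1,V_j] = V_{j+1}$, with $V_{m+1} = \{0\}$. Its homogeneous dimension is $Q = \sum_j j \dim V_j$. Fix a basis $X_1, \dots, X_{n_1}$ of $V_1$, viewed as left-invariant vector fields, and put $\nabla_b f = (X_1 f, \dots, X_{n_1} f)$. We denote by $\NL$ the space of locally integrable $f$ with $\nabla_b f \in L^Q$ in the sense of distributions. The main result of \cite{WY} is their Lemma~1.7, which we prove with explicit dependence on $\delta$:

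\begin{lemma} \label{lem:main}
Let $0 < \delta \leq 1$. For every $f \in \NL$ there is an $F \in L^{\infty} \cap \NL$ such that
$$\sum_{k=2}^{n_1} \|X_k f - X_k F\|_{L^Q} \leq \delta \|\nabla_b f\|_{L^Q},$$
$$\|F\|_{L^{\infty}} \leq C \log(2/\delta) \|\nabla_b f\|_{L^Q} \quad \text{and} \quad \|\nabla_b F\|_{L^Q} \leq C \delta^{1-Q} \|\nabla_b f\|_{L^Q}.$$
Here $C$ depends only on $G$ and on the chosen basis.
\end{lemma}

Lemma~\ref{lem:BB} is the case $G = \mathbb{R}^n$. On the Heisenberg group $\mathbb{H}^n$, where $Q = 2n+2$, Lemma~\ref{lem:main} has the following two consequences.

\begin{thm}[Wang-Yung \cite{WY}] \label{thm:solve}
Let $q \neq n-1$. If a $(0,q)$-form $f$ on $\mathbb{H}^n$ equals $\dbarb^* \alpha$ for some $\alpha \in \NL$, then $f = \dbarb^* Y$ for some $(0,q+1)$-form $Y$ with
$$\|Y\|_{L^{\infty}} + \|\nabla_b Y\|_{L^Q} \leq C \|f\|_{L^Q}.$$
\end{thm}

\begin{thm}[Wang-Yung \cite{WY}] \label{thm:GN}
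Let $u$ be a $(0,q)$-form on $\mathbb{H}^n$ that lies in $L^p$ for some $1 \leq p < \infty$. If $2 \leq q \leq n-2$, then
\begin{equation} \label{eq:GNq}
\|u\|_{L^{Q/(Q-1)}} \leq C \big( \|\dbarb u\|_{L^1 + (\NL)^*} + \|\dbarb^* u\|_{L^1 + (\NL)^*} \big).
\end{equation}
If $q = 0$, $n \geq 2$, and $u$ is orthogonal to the kernel of $\dbarb$ in $L^{p'}$, then
\begin{equation} \label{eq:GN0}
\|u\|_{L^{Q/(Q-1)}} \leq C \|\dbarb u\|_{L^1 + (\NL)^*}.
\end{equation}
\end{thm}

The assumption $u \in L^p$ is only qualitative. Some such condition is needed to exclude constants, and in \cite{WY} the inequality (\ref{eq:GNq}) is proved for $u \in C^{\infty}_c$.

Let us describe the proof of Lemma~\ref{lem:main}. We look for the remainder $g = f - F$, which should stay within a bounded distance of $f$ and vary slowly in the directions $X_2, \dots, X_{n_1}$. We therefore measure length so that motion in these directions is cheaper by a factor $\eps$. Suppose that a weight $\rho$ satisfies
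\begin{equation} \label{eq:idea}
|f(x) - f(y)| \leq T + \int_{\gamma} \rho
\end{equation}
for every horizontal curve $\gamma$ from $y$ to $x$, where $T$ is a constant. Then
$$g(x) := \inf_{y, \gamma} \Big( f(y) + \int_{\gamma} \rho \Big)$$
lies between $f - T$ and $f$, and obeys $|X_1 g| \leq \rho$ and $|X_k g| \leq \eps \rho$ for $k \geq 2$. So all we need is a weight for which $\eps \|\rho\|_{L^Q}$ is small.

A maximal function of $|\nabla_b f|$ does the job. Indeed, $|f(x)-f(y)|$ is controlled by the integral over $s$ of the averages of $|\nabla_b f|$ on the balls of radius $s$ about $x$ and $y$. If $\gamma$ has new length $L$, the radii $s < L$ can be charged to points of $\gamma$. The remaining radii span only about $\log(1/\eps)$ dyadic scales, and go into $T$.

Several ingredients are borrowed. The stretching of the good directions, and the resulting gain $\eps \cdot \eps^{-(Q-1)/Q} = \eps^{1/Q}$, come from \cite{BB2} and \cite{WY}. Our Proposition~\ref{prop:max} plays the role of \cite[Proposition 9.8]{WY}, and is a variant of the change of aperture inequality for nontangential maximal functions \cite[Chapter II]{S}. The formula for $g$ is a weighted form of McShane's extension formula \cite{Mc}, familiar from the theory of upper gradients \cite{HeK}, \cite{C}. What appears to be new is the estimate (\ref{eq:idea}), and the observation that it suffices. Together they replace the frequency decomposition of \cite{WY}, the two families of controlling functions, the nonlinear products, and the passage between left- and right-invariant derivatives.

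Section~\ref{sect:pre} introduces the stretched distance, and Section~\ref{sect:basic} proves two standard inequalities in the form we need. Sections~\ref{sect:constr} and~\ref{sect:curves} contain the proof of Lemma~\ref{lem:main}. In Section~\ref{sect:thms} we deduce Theorems~\ref{thm:solve} and~\ref{thm:GN} by the iteration and duality arguments of \cite{BB2} and \cite{WY}. Singular integrals enter only there.

\section{Preliminaries} \label{sect:pre}

If $n_1 = 1$, Lemma~\ref{lem:main} holds with $F = 0$. So we assume $n_1 \geq 2$, and hence $Q \geq 2$. Throughout, $0 < \eps \leq 1$, and constants $C$ are independent of $\eps$.

We identify $G$ with $\mathfrak{g}$ by the exponential map, and write $0$ for the identity. Lebesgue measure is then invariant under both left and right translations. The dilation $x \mapsto \lambda \cdot x$, which acts on $V_j$ as multiplication by $\lambda^j$, is an automorphism with Jacobian $\lambda^Q$. Let $x_1$ be the coefficient of $X_1$ in the $V_1$-component of $x$. By the Campbell-Hausdorff formula $(xy)_1 = x_1 + y_1$, so $X_1 x_1 = 1$ and $X_k x_1 = 0$ for $k \geq 2$.

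By an \emph{$\eps$-curve} we mean a piecewise $C^1$ curve $\gamma \colon [0,L] \to G$, $L \geq 0$, such that
$$\gamma'(s) = \sum_{k=1}^{n_1} c_k(s) X_k(\gamma(s)), \qquad c_1(s)^2 + \eps^2 \sum_{k=2}^{n_1} c_k(s)^2 \leq 1.$$
Such curves can be reversed, concatenated and left-translated. Let $d_{\eps}(x,y)$ be the infimum of $L$ over all $\eps$-curves from $x$ to $y$. Then $d := d_1$ is the Carnot-Carath\'eodory distance. It is classical that $d$ is a finite metric which induces the usual topology, and whose balls are bounded sets (see \cite[Section 11]{HaK}). Each $d_{\eps}$ is a left-invariant metric, homogeneous of degree 1 under dilations, and
\begin{equation} \label{eq:compare}
\eps d \leq d_{\eps} \leq d.
\end{equation}
We write $B(x,r)$ and $B_{\eps}(x,r)$ for the open balls of $d$ and $d_{\eps}$. Thus $|B(x,r)| = r^Q |B(0,1)|$ and $B(x,r) \subset B_{\eps}(x,r) \subset B(x,r/\eps)$.

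The direction $X_1$ has not been stretched, and this saves one power of $\eps$ in the volume. Indeed $|x_1| \leq d_{\eps}(0,x)$, so $B_{\eps}(0,\eps)$ lies in the slab $B(0,1) \cap \{|x_1| < \eps\}$, which has measure at most $C \eps$. Dilating by $r/\eps$ and translating gives
\begin{equation} \label{eq:volume}
|B_{\eps}(x,r)| \leq C \eps^{1-Q} r^Q.
\end{equation}

Finally, convolution is defined by $f * h(x) = \int_G f(y) h(y^{-1}x) \, dy$. Fix a non-negative $\eta \in C^{\infty}_c$ of integral 1, and let $\eta_t(x) = t^{-Q} \eta(t^{-1} \cdot x)$. To \emph{mollify} $f$ is to replace it by the smooth function $\eta_t * f$. This is an average of left translates of $f$, so $\nabla_b (\eta_t * f) = \eta_t * \nabla_b f$.

\section{Two basic inequalities} \label{sect:basic}

Let $A_r h(x)$ denote the average of $h$ over the unstretched ball $B(x,r)$. The first inequality is the usual pointwise form of the Poincar\'e inequality. We include the proof, which combines a translation argument of Varopoulos \cite{V} with a telescoping sum, as in \cite{HaK}.

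\begin{prop} \label{prop:twopoint}
If $f$ is $C^1$ on $G$, then for all $x, y \in G$,
$$|f(x) - f(y)| \leq C \int_0^{12 d(x,y)} \big( A_s |\nabla_b f|(x) + A_s |\nabla_b f|(y) \big) \, ds.$$
\end{prop}

\begin{proof}
Let $B = B(x,r)$. Given $w \in B(0,2r)$, join $0$ to $w$ by a $1$-curve $\gamma$ with $L < 2r$. Since right translations preserve measure,
$$\int_B |f(zw) - f(z)| \, dz \leq \int_0^L \int_B |\nabla_b f|(z \gamma(s)) \, dz \, ds \leq 2r \int_{B(x,3r)} |\nabla_b f|.$$
Integrating over $w \in B(0,2r)$, we get
$$\int_B \int_B |f(z') - f(z)| \, dz' \, dz \leq C r^{Q+1} \int_{B(x,3r)} |\nabla_b f|.$$
Hence, whenever $B(x',r/2) \subset B(x,r)$,
\begin{equation} \label{eq:step}
|A_{r/2} f(x') - A_r f(x)| \leq C r^{1-Q} \int_{B(x,3r)} |\nabla_b f| \leq C \int_{3r}^{6r} A_s |\nabla_b f|(x) \, ds.
\end{equation}
Now let $R = d(x,y) > 0$. Summing (\ref{eq:step}) with $x' = x$ over $r = 2R, R, R/2, \dots$ gives the required bound for $|f(x) - A_{2R} f(x)|$. The same argument at $y$ bounds $|f(y) - A_R f(y)|$. Lastly, (\ref{eq:step}) with $x' = y$ and $r = 2R$ bounds $|A_R f(y) - A_{2R} f(x)|$.
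\end{proof}

The second inequality concerns the maximal function
$$M_{\eps} h(z) := \sup \{ A_r |h|(x) \colon x \in G, \ r > 0, \ z \in B_{\eps}(x,r) \}.$$
Note that the average is taken over the small ball $B(x,r)$, but is recorded at every point of the large ball $B_{\eps}(x,r)$.

\begin{prop} \label{prop:max}
If $h \in L^Q$, then $M_{\eps} h$ is lower semicontinuous, and
$$\|M_{\eps} h\|_{L^Q} \leq C \eps^{\frac{1}{Q} - 1} \|h\|_{L^Q}.$$
\end{prop}

\begin{proof}
The set $\{M_{\eps} h > \lambda\}$ is the union of the balls $B_{\eps}(x,r)$ for which $A_r|h|(x) > \lambda$, so it is open. Let $E$ be a compact subset of it. By the Vitali covering lemma for the metric $d_{\eps}$, there are finitely many disjoint balls $B_{\eps}(x_i,r_i)$ of this kind whose triples cover $E$. The smaller balls $B(x_i,r_i)$ are disjoint too, so by (\ref{eq:volume}),
$$|E| \leq C \eps^{1-Q} \sum_i |B(x_i,r_i)| \leq \frac{C \eps^{1-Q}}{\lambda} \int_G |h|.$$
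The same bound therefore holds for $|\{M_{\eps} h > \lambda\}|$. Since $M_{\eps} h \leq \lambda/2 + M_{\eps}(h \mathbf{1}_{\{|h| > \lambda/2\}})$ and $Q > 1$, we conclude that
\[
\|M_{\eps} h\|_{L^Q}^Q \leq C \eps^{1-Q} \int_0^{\infty} \lambda^{Q-2} \int_{\{|h| > \lambda/2\}} |h| \, dx \, d\lambda \leq C \eps^{1-Q} \|h\|_{L^Q}^Q. \qedhere
\]
\end{proof}

\section{Proof of Lemma~\ref{lem:main}: Construction of $F$} \label{sect:constr}

By treating real and imaginary parts separately, we may take $f$ to be real. Assume for now that $f$ is smooth and $\nabla_b f \in L^Q \cap L^{\infty}$. Put
$$\rho := C_0 M_{\eps} |\nabla_b f|, \qquad T := C_0 \log(12/\eps) \|\nabla_b f\|_{L^Q},$$
so that $\rho$ is a bounded Borel function. In the next section we show that, for a suitable constant $C_0$ independent of $f$ and $\eps$, every $\eps$-curve $\gamma \colon [0,L] \to G$ satisfies
\begin{equation} \label{eq:key}
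|f(\gamma(L)) - f(\gamma(0))| \leq T + \int_0^L \rho(\gamma(s)) \, ds.
\end{equation}
Granting this, we define
$$g(x) := \inf_{\gamma} \left( f(\gamma(0)) + \int_0^L \rho(\gamma(s)) \, ds \right), \qquad F := f - g,$$
where the infimum is over all $L \geq 0$ and all $\eps$-curves $\gamma \colon [0,L] \to G$ with $\gamma(L) = x$. The curve with $L = 0$ shows that $g \leq f$, and (\ref{eq:key}) shows that $g \geq f - T$. Thus
\begin{equation} \label{eq:Fbound}
0 \leq F \leq T.
\end{equation}

Next, by concatenating and reversing curves, we see that
$$|g(\gamma(L)) - g(\gamma(0))| \leq \int_0^L \rho(\gamma(s)) \, ds$$
for every $\eps$-curve. In particular $g$ is Lipschitz with respect to $d_{\eps}$, and so continuous. Let $X$ be any one of $X_1, \eps^{-1} X_2, \dots, \eps^{-1} X_{n_1}$. Then $s \mapsto x \exp(sX)$ is an $\eps$-curve, so by Minkowski's inequality, for $t > 0$,
$$\left\| \frac{g(x \exp(tX)) - g(x)}{t} \right\|_{L^Q(dx)} \leq \frac{1}{t} \int_0^t \|\rho(x \exp(sX))\|_{L^Q(dx)} \, ds = \|\rho\|_{L^Q}.$$
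As $t \to 0$ these difference quotients tend to $Xg$ as distributions, whence $\|Xg\|_{L^Q} \leq \|\rho\|_{L^Q}$. By Proposition~\ref{prop:max}, this means that
\begin{equation} \label{eq:gbound}
\|X_1 g\|_{L^Q} \leq C \eps^{\frac{1}{Q}-1} \|\nabla_b f\|_{L^Q}, \qquad \sum_{k=2}^{n_1} \|X_k g\|_{L^Q} \leq C \eps^{\frac{1}{Q}} \|\nabla_b f\|_{L^Q}.
\end{equation}
Choose $\eps = (c\delta)^Q$, with $c$ a small constant. Then (\ref{eq:Fbound}) and (\ref{eq:gbound}) give all three estimates of the lemma.

For a general $f \in \NL$, apply the above to $f_t = \eta_t * f$. Its gradient is bounded, has $L^Q$ norm at most $\|\nabla_b f\|_{L^Q}$, and tends to $\nabla_b f$ in $L^Q$ as $t \to 0$. Along a sequence $t \to 0$, the resulting functions $F_t$ converge weak-$*$ in $L^{\infty}$ to some $F$, and $\nabla_b F_t \to \nabla_b F$ weakly in $L^Q$. The three estimates pass to the limit by lower semicontinuity of the norms. It only remains to prove (\ref{eq:key}).

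\section{Estimating $f$ along curves} \label{sect:curves}

Let $\gamma \colon [0,L] \to G$ be an $\eps$-curve from $y$ to $x$; we may assume $L > 0$. By (\ref{eq:compare}) we have $d(x,y) \leq L/\eps$, so Proposition~\ref{prop:twopoint} gives
$$|f(x) - f(y)| \leq C \left( \int_0^L + \int_L^{12L/\eps} \right) \big( A_s |\nabla_b f|(x) + A_s |\nabla_b f|(y) \big) \, ds =: C(I + II).$$
For $0 < s < L$, the point $\gamma(s/2)$ lies in $B_{\eps}(y,s)$, and the point $\gamma(L - s/2)$ lies in $B_{\eps}(x,s)$. So by the definition of $M_{\eps}$,
$$A_s |\nabla_b f|(y) \leq M_{\eps} |\nabla_b f|(\gamma(s/2)), \qquad A_s |\nabla_b f|(x) \leq M_{\eps} |\nabla_b f|(\gamma(L - s/2)),$$
and therefore
$$I \leq 2 \int_0^L M_{\eps} |\nabla_b f|(\gamma(s)) \, ds.$$
On the other hand, H\"older's inequality gives $A_s |\nabla_b f| \leq C s^{-1} \|\nabla_b f\|_{L^Q}$ everywhere, so
$$II \leq C \log(12/\eps) \|\nabla_b f\|_{L^Q}.$$
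This proves (\ref{eq:key}), and completes the proof of Lemma~\ref{lem:main}. \qed

\section{Proof of Theorems~\ref{thm:solve} and~\ref{thm:GN}} \label{sect:thms}

On $\mathbb{H}^n = \{[x,y,t]\} = \mathbb{R}^n \times \mathbb{R}^n \times \mathbb{R}$ we use the vector fields
$$X_k = \frac{\partial}{\partial x_k} + 2 y_k \frac{\partial}{\partial t}, \quad X_{k+n} = \frac{\partial}{\partial y_k} - 2 x_k \frac{\partial}{\partial t}, \quad Z_k = \frac{1}{2}(X_k - i X_{k+n}),$$
where $1 \leq k \leq n$. For a $(0,q)$-form $u = \sum_{|I| = q} u_I \, d\zbar^I$,
$$\dbarb u = \sum_I \sum_{k \notin I} (\Zbar_k u_I) \, d\zbar_k \wedge d\zbar^I, \qquad \dbarb^* u = -\sum_I \sum_{k \in I} (Z_k u_I) \, d\zbar_k \mathbin{\lrcorner} d\zbar^I.$$
Both operators have square zero, so both commute with $\Box_b = \dbarb \dbarb^* + \dbarb^* \dbarb$. We quote two classical facts.

\begin{enumerate}[(A)]
\item (Folland-Stein \cite{FS}; see also \cite[Chapter XIII]{S}.) For $1 \leq s \leq n-1$ there is a kernel $k_s$, smooth away from $0$ and homogeneous of degree $2-Q$, such that $K\phi := \phi * k_s$ satisfies $\Box_b K \phi = K \Box_b \phi = \phi$ for all $(0,s)$-forms $\phi \in C^{\infty}_c$.
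\item (Folland \cite[Section 1]{F}.) If $k$ is smooth away from $0$ and homogeneous of degree $1-Q$, then $\|\nabla_b (\phi * k)\|_{L^Q} \leq C \|\phi\|_{L^Q}$ for all $\phi \in C^{\infty}_c$.
\end{enumerate}

From now on $x$ again denotes a point of the group. We write $\|x\| = d(0,x)$ and $\|Y\|_* = \|Y\|_{L^{\infty}} + \|\nabla_b Y\|_{L^Q}$. The operators $K \dbarb$, $\dbarb K$ and $\dbarb^* K$ are convolutions with matrices of kernels as in (B). If $W$ is the image of $\phi \in C^{\infty}_c$ under one of them, then $W$ is smooth, and (B) and the size of the kernel give
\begin{gather}
\|\nabla_b W\|_{L^Q} \leq C \|\phi\|_{L^Q}, \qquad \nabla_b^j W(x) = O(\|x\|^{1-Q-j}) \text{ at infinity, } j \geq 0, \label{eq:W1} \\
\|W\|_* \leq CR \quad \text{if } |\phi| \leq \mathbf{1}_{B(0,R)}. \label{eq:W2}
\end{gather}
Fix also $\chi \in C^{\infty}_c(B(0,2))$ with $0 \leq \chi \leq 1$ and $\chi = 1$ on $B(0,1)$, and let $\chi_R(x) = \chi(R^{-1} \cdot x)$. Then $\|\nabla_b \chi_R\|_{L^Q}$ does not depend on $R$. The next proposition collects the routine linear facts that we need.

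\begin{prop} \label{prop:linear}
Let $0 \leq q \leq n-2$, and let $\phi \in C^{\infty}_c$ be a $(0,q)$-form.
\begin{enumerate}[(a)]
\item The form $\phi - \dbarb^* K \dbarb \phi$ is annihilated by $\dbarb$.
\item If $\phi = \dbarb^* \psi$ with $\psi \in C^{\infty}_c$, then $\phi = \dbarb^* K \dbarb \phi$.
\item $C^{\infty}_c$ is dense in $\NL$ for the seminorm $\|\nabla_b f\|_{L^Q}$.
\end{enumerate}
\end{prop}

\begin{proof}
A smooth $(0,q+1)$-form $v$ with $\Box_b v = 0$, $v = O(\|x\|^{-1})$ and $\nabla_b v = O(\|x\|^{-2})$ must vanish. Indeed, $\Box_b(\chi_R v)$ is $O(R^{-3})$ and is supported where $R \leq \|x\| \leq 2R$. So at any fixed point, $v = K \Box_b (\chi_R v) = O(R^{-1})$ as $R \to \infty$.

Let $\alpha = K \dbarb \phi$. By (A) and (\ref{eq:W1}), the preceding remark applies to $v = \dbarb(\phi - \dbarb^* \alpha)$, and this gives (a). In (b) it applies to $v = \alpha - \dbarb \dbarb^* K \psi$, so that $\dbarb^* \alpha = \dbarb^* \dbarb \dbarb^* K \psi = \dbarb^* \Box_b K \psi = \phi$.

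For (c), let $f \in \NL$ be real. By mollifying, and then passing to $\lambda \tanh(f/\lambda)$ with $\lambda$ large, we may assume that $f$ is smooth and bounded. Let $\theta_J = J^{-1} \sum_{j=J+1}^{2J} \chi_{2^j}$. The gradients of the summands live on disjoint annuli, so $\|\nabla_b \theta_J\|_{L^Q} = C J^{\frac{1}{Q}-1} \to 0$. Also $\theta_J \to 1$ boundedly. Hence $\nabla_b (\theta_J f) \to \nabla_b f$ in $L^Q$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:solve}]
We may assume $f \neq 0$, so that $q \leq n-2$. By Proposition~\ref{prop:linear}(c), there is a form $\phi = \dbarb^* \psi$, with $\psi \in C^{\infty}_c$, such that $\|f - \phi\|_{L^Q} \leq \frac{1}{4} \|f\|_{L^Q}$. By part (b) and (\ref{eq:W1}), $W = K \dbarb \phi$ satisfies
$$\dbarb^* W = \phi, \qquad \|\nabla_b W\|_{L^Q} \leq C \|f\|_{L^Q}.$$
Each multi-index $I$ of length $q+1 \leq n-1$ omits some $i \in \{1,\dots,n\}$, and the derivative $X_i W_I$ does not occur in $\dbarb^* W$. Apply Lemma~\ref{lem:main} to $W_I$, with $X_i$ in the role of $X_1$, and call the approximant $\beta_I$. If $\delta$ is a small enough constant, then $\beta = \sum_I \beta_I \, d\zbar^I$ satisfies $\|\dbarb^*(W - \beta)\|_{L^Q} \leq \frac{1}{4} \|f\|_{L^Q}$. Thus
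$$\|f - \dbarb^* \beta\|_{L^Q} \leq \tfrac{1}{2} \|f\|_{L^Q}, \qquad \|\beta\|_* \leq C \|f\|_{L^Q}.$$
The form $f - \dbarb^* \beta$ again satisfies the hypothesis of the theorem. Repeating the step, we get forms $\beta^{(0)} = \beta, \beta^{(1)}, \dots$ with $\|\beta^{(j)}\|_* \leq C 2^{-j} \|f\|_{L^Q}$ and $\sum_j \dbarb^* \beta^{(j)} = f$ in $L^Q$. Their sum is the required $Y$.
\end{proof}

The conjugate-linear Hodge star $u_I \, d\zbar^I \mapsto \pm \overline{u_I} \, d\zbar^{I^c}$ interchanges $\dbarb$ and $\dbarb^*$ up to sign. So Theorem~\ref{thm:solve} also holds for $\dbarb$ when $q \neq 1$, with $Y$ a $(0,q-1)$-form.

\begin{proof}[Proof of Theorem~\ref{thm:GN}]
Let $N$ be the sum of the norms on the right of (\ref{eq:GNq}) or (\ref{eq:GN0}), which we may assume finite. For a pair $Y = (Y',Y'')$ of forms of degrees $q+1$ and $q-1$, write $DY = \dbarb^* Y' + \dbarb Y''$; when $q = 0$ the second entry is absent. Then
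\begin{equation} \label{eq:dual}
|(u, DY)| \leq C N \|Y\|_* \quad \text{for all } Y \in C^{\infty}_c.
\end{equation}
We will only use (\ref{eq:dual}), the condition $u \in L^p$ and, if $q = 0$, the orthogonality. All three pass to left translates of $u$, and hence to $\eta_t * u$. So by Fatou's lemma we may assume that $u$ is also bounded. Mollifying $Y$, we then see that (\ref{eq:dual}) holds for all compactly supported $Y$ with $\|Y\|_* < \infty$.

Given a $(0,q)$-form $\phi \in C^{\infty}_c$, let $W = (\dbarb K \phi, \dbarb^* K \phi)$ if $q \geq 2$, and $W = K \dbarb \phi$ if $q = 0$. By (\ref{eq:W1}), $DW \in L^{p'}$. Moreover $(u,\phi) = (u,DW)$, by (A) in the first case, and by Proposition~\ref{prop:linear}(a) and the orthogonality in the second.

Suppose that $DY = DW$ and $\|Y\|_* < \infty$. Then $(u,\phi) = \lim_{R \to \infty} (u, \chi_R DY)$. We apply (\ref{eq:dual}) to $\chi_R Y$, which satisfies $\|\chi_R Y\|_* \leq C \|Y\|_*$, and obtain
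\begin{equation} \label{eq:cutoff}
|(u,\phi)| \leq C N \|Y\|_* + C \limsup_{R \to \infty} \frac{1}{R} \int_{R \leq \|x\| \leq 2R} |u| \, |Y| \, dx.
\end{equation}

We use this twice. First take $Y = W$. The last term then vanishes, since $W = O(\|x\|^{1-Q})$ and $u \in L^p$. Taking the supremum over the forms $\phi$ in (\ref{eq:W2}), we get
$$\int_{B(0,R)} |u| \, dx \leq C N R \quad \text{for all } R > 0.$$
Hence the last term of (\ref{eq:cutoff}) is always at most $C N \|Y\|_{L^{\infty}}$.

Next, Theorem~\ref{thm:solve} and its version for $\dbarb$ provide a $Y$ with $DY = DW$ and $\|Y\|_* \leq C \|\nabla_b W\|_{L^Q} \leq C \|\phi\|_{L^Q}$. With this choice, (\ref{eq:cutoff}) becomes $|(u,\phi)| \leq C N \|\phi\|_{L^Q}$. As $\phi$ is arbitrary, (\ref{eq:GNq}) and (\ref{eq:GN0}) follow.
\end{proof}

\end{document}
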